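\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\BR}{\mathcal B_R}
\newcommand{\Div}{\mathfrak S}
\newcommand{\bmo}{\mathrm{bmo}}

\begin{document}
\title[Nonexistence of equilibria with quadratic trading costs]
{Nonexistence of Radner Equilibria for a Market with Quadratic Trading
Costs and Heterogeneous Risk Aversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
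We consider two mean-variance agents who trade several risky assets under
quadratic costs, with endogenous returns and volatilities. Equilibria are
known to exist for linear data and, with one asset, for general data and
close risk aversions. We prove that there is no general existence theorem.
With at least four assets, for any two distinct risk aversions, any cost and
any horizon, there are sub-Gaussian dividends and BMO endowments for which
no equilibrium admits an equivalent martingale measure. For equal risk
aversions such an equilibrium always exists. The proof rests on an exact
local synthesis of the decoupling field of the equilibrium forward-backward
system.
\end{abstract}
\maketitle

\section{Introduction}

Equilibrium models with quadratic trading costs lead to linear quadratic
control problems whose stochastic coefficients are themselves unknown. When
the volatility is exogenous the equilibrium solves a linear
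forward-backward system, see Bouchard, Fukasawa, Herdegen and Muhle-Karbe
\cite{BFHM}. The problem with endogenous volatility was formulated by
Herdegen, Muhle-Karbe and Possama\"{\i} in \cite{HMP}, and extended to other
costs in \cite{GMS} and to several assets in \cite{MSY}.

In this problem the prices of $d$ assets follow
\begin{equation}\label{price}
dS_t=\sigma_t\kappa_t\,dt+\sigma_t\,dW_t,\qquad S_T=\Div,
\end{equation}
where only the dividend $\Div$ is given. Agent $n=1,2$ has risk aversion
$\gamma_n>0$, receives an endowment with volatility $\beta^n$, and maximizes
\begin{equation}\label{goal}
J_n(\varphi)=\E\int_0^T\Big[\varphi_t\cdot\sigma_t\kappa_t
-\frac{\gamma_n}{2}|\sigma_t^*\varphi_t+\beta^n_t|^2
-\frac{\lambda}{2}|\dot\varphi_t|^2\Big]dt,\qquad\lambda>0 .
\end{equation}
One looks for prices at which the optimal positions clear the market.

Two existence results are available. In \cite{HMP}, for one asset and
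non-Markovian data of BMO type, an equilibrium is obtained if $\gamma_1$ and
$\gamma_2$ are sufficiently close. Muhle-Karbe, Shi and Yang \cite{MSY}
removed this restriction, for any number of assets and agents, when dividends
and endowment volatilities are linear in $W$ and the endowments sum to zero.
The problem then reduces to deterministic Riccati equations. These results
leave open whether the restriction can be removed for general data.

We show that it cannot, as soon as $d\geq4$. More precisely, for assets in
zero net supply, \emph{an equilibrium exists for all data if and only if
$\gamma_1=\gamma_2$}, see Theorem \ref{main}. The dividends of the
counterexample are sub-Gaussian, its endowments are in BMO, and the
corresponding frictionless market has an equilibrium. We exclude every price
which is a martingale under some equivalent measure, without any Markov or
smallness assumption. The cases $d\leq3$, which include the one asset setting
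of \cite{HMP}, are not decided here.

Failure of well-posedness is known for other quadratic systems in finance,
see \cite{FR} and \cite{KP}. The difficulty in our case is that the
coefficients of the system are fixed polynomials. After a normalization it
reads
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
dX_t=v_t\,dt,\\[2pt]
dv_t=\sigma_t(\sigma_t^*X_t+\beta_t)\,dt+dN_t,\\[2pt]
dS_t=\frac12\sigma_t\sigma_t^*X_t\,dt+\sigma_t\,dW_t,
\end{array}\right.
\end{equation}
where $N$ is a martingale, $X_0=0$, $v_T=0$ and $S_T=\Div$. We may choose
only $\Div$ and $\beta$, and neither can depend on the state.

Nevertheless these data are enough to impose locally, at a given time, a
prescribed smooth relation $v_t=f(X_t)$. The first tool is an estimate for
$X$ which does not involve the unknown coefficient $\sigma$. We obtain it by
pairing the backward equation with the optimal state, a duality technique
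used for linear quadratic problems with stochastic coefficients for instance
in \cite{GM}. Next we construct markets whose decoupling fields, in the
terminology of \cite{MWZZ}, approach a cusp along a hyperplane while the norm
of $\beta$ stays bounded. We enter these markets with small probabilities and
with oscillating endowments. This generates plane waves at a cost which is
only polynomial in the frequency. The waves are superposed in a Fourier norm
like the one of Barron \cite{Ba}, and the error is removed by the iteration
of the open mapping theorem.

At last we choose $f$ so that, at time $1$, the trading rate is discontinuous
across a hyperplane, and we rotate this hyperplane by the angle $W^1_1$. A
position with bounded rate can meet it only on a smaller subspace. A second
duality relation then forces $X=0$ on $[0,1]$, whereas the data after time $1$
do not allow $X_1=v_1=0$.

The paper is organized as follows: in section 2 we derive \eqref{sys} and the
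a priori estimates, in section 3 we compute the decoupling fields of some
elementary markets, in section 4 we carry out the local synthesis, and in
section 5 we prove the main theorem.

\section{The equilibrium problem}

Let $W$ be a standard Brownian motion of any finite dimension and
$(\F_t)$ its augmented filtration. We write $\E_t$ for the conditional
expectation given $\F_t$, and $H^2$ for the predictable processes with
$\E\int_0^T|z_t|^2dt<\infty$. We set
\[
\|e\|_*=\sup_t\Big\|\E_t\int_t^T|e_s|\,ds\Big\|_\infty,\qquad
\|z\|_{\bmo}^2=\big\||z|^2\big\|_*,
\]
and we use the same notation on subintervals. Since all martingales are
continuous, $t$ may be replaced by a stopping time. Constants denoted by $C$
may change from line to line.

\begin{hypothesis}\label{hyp}\
\begin{enumerate}
\item[A1)] $\beta^1,\beta^2\in\bmo$.
\item[A2)] $\Div=\E\Div+\int_0^T z_t\,dW_t$ with $z\in\bmo$, and
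$\E e^{\varepsilon|\Div|^2}<\infty$ for some $\varepsilon>0$.
\end{enumerate}
\end{hypothesis}

The net supply and the initial positions are zero. A strategy
$\varphi_t=\int_0^t\dot\varphi_s\,ds$ is admissible if
$\dot\varphi,\sigma^*\varphi\in H^2$.

\begin{definition}\label{defeq}
A process \eqref{price} with $\sigma,\kappa\in H^2$ is an \emph{equilibrium} if
\begin{enumerate}
\item $J_1,J_2$ have admissible maximizers with $\varphi^1+\varphi^2=0$;
\item $S$ is a martingale under some probability equivalent to $\PP$.
\end{enumerate}
\end{definition}

Condition (2) rules out bubbles, compare \cite[Section 4.1]{HMP} and
Remark \ref{rembmo} below.

\subsection{Preliminary results on linear equations}
We recall the following facts from \cite[Chapters 2 and 3]{Ka}. If
$k\in\bmo$, the stochastic exponential of $-\int k\cdot dW$ is the density
of an equivalent probability. The $\bmo$ norms under the two measures are
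equivalent, with constants depending only on a bound for $\|k\|_\bmo$. The
same is then true for $\|\cdot\|_*$.

\begin{lemma}\label{linear}
Let $k,\sigma'\in\bmo$, $x\in\R^d$, $\xi\in L^\infty$ and $\|e\|_*<\infty$.
The equation
\[
dY_t=(Z_tk_t+\sigma'_tZ_t^*x+e_t)\,dt+Z_t\,dW_t,\qquad Y_T=\xi,
\]
has a unique solution with $Y$ bounded and $Z\in\bmo$, and
$\|Y\|_\infty+\|Z\|_\bmo\leq C(\|\xi\|_\infty+\|e\|_*)$. The constant depends
only on bounds for $\|k\|_\bmo$, $\|\sigma'\|_\bmo$ and $|x|$.
\end{lemma}

\begin{proof}
If $\sigma'=0$ we remove $k$ by a change of measure. Then $Y$ is a
conditional expectation, and the It\^o formula for $|Y|^2$ bounds $Z$. In
general $(y,z)=(x\cdot Y,Z^*x)$ must solve
\[
dy=\big(z\cdot(k+\sigma'^*x)+x\cdot e\big)dt+z\cdot dW,\qquad y_T=x\cdot\xi,
\]
which is of the first type. We solve it, and then we solve for $Y$ with
source $\sigma'z+e$. The pairs $(x\cdot Y,Z^*x)$ and $(y,z)$ satisfy the same
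equation with coefficient $k$ and source $x\cdot(\sigma'z+e)$, so they agree.
\end{proof}

\begin{proposition}\label{equal}
Under Hypothesis \ref{hyp}, if $\gamma_1=\gamma_2=\gamma$ there is an
equilibrium.
\end{proposition}

\begin{proof}
As in \cite{HMP}, the price equation decouples. Let
$\kappa=\gamma(\beta^1+\beta^2)/2$. Lemma \ref{linear}, applied to
$S_t-\E_t\Div$, gives a solution of \eqref{price} with $\sigma\in\bmo$, and
(2) follows by the change of measure. Up to a constant,
\[
-2J_n(\varphi)=\E\int_0^T\big[\gamma|\sigma^*\varphi+\beta^n-\kappa/\gamma|^2
+\lambda|\dot\varphi|^2\big]dt .
\]
This has a unique minimizer in the Hilbert space of admissible strategies.
Since $\beta^1-\kappa/\gamma=-(\beta^2-\kappa/\gamma)$, the two minimizers
are opposite.
\end{proof}

\subsection{The forward-backward system and a duality relation}
From now on $\gamma_1\neq\gamma_2$, and we only use endowments with
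$\gamma_1\beta^1=-\gamma_2\beta^2$. Given an equilibrium, put
\[
X=(\gamma_1-\gamma_2)\varphi^1,\qquad v=\dot X,\qquad
\beta=\frac{2\gamma_1(\gamma_1-\gamma_2)}{\gamma_1+\gamma_2}\beta^1,\qquad
\nu=\frac{2\lambda}{\gamma_1+\gamma_2}.
\]
The sum and the difference of the first order conditions of the two agents
give, for every admissible $h$,
\begin{equation}\label{foc}
\E\int_0^T h\cdot(2\sigma\kappa-\sigma\sigma^*X)\,dt=0,\qquad
\E\int_0^T\big[\nu\dot h\cdot v+\sigma^*h\cdot(\sigma^*X+\beta)\big]dt=0 .
\end{equation}
Passing to $c^{-1/2}W_{ct}$, $X_{ct}/k$, $kS_{ct}$ and $c^{1/2}\beta_{ct}$
preserves these relations and replaces $(T,\nu)$ by $(T/c,\nu k^2/c)$. So it
suffices to find a counterexample with $\nu=1$ and one horizon $T$ of our
choice. Taking $\dot h$ bounded in \eqref{foc} and using the Fubini theorem
we get
\[
\sigma\kappa=\tfrac12\sigma\sigma^*X,\qquad
v_t=-\E_t\int_t^T\sigma_s(\sigma_s^*X_s+\beta_s)\,ds ,
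\]
that is \eqref{sys}.

\begin{lemma}\label{duality}
In every equilibrium, for every stopping time $\rho$ with $t\leq\rho\leq T$,
\begin{equation}\label{energy}
X_t\cdot v_t\leq\E_t\Big[X_\rho\cdot v_\rho+\frac14\int_t^\rho|\beta_s|^2ds\Big].
\end{equation}
In particular $|X_t|^2\leq T\|\beta\|_\bmo^2/2$.
\end{lemma}

\begin{proof}
In \eqref{foc} take $h_s=(X_s-X_t)1_{s>t}1_A$, where $A\in\F_t$ and $X_t$ is
bounded on $A$. Using the formula for $v_t$ we obtain
\[
X_t\cdot v_t=-\E_t\int_t^T\big[|v|^2+\sigma^*X\cdot(\sigma^*X+\beta)\big]ds .
\]
The integrand is integrable and at least $-|\beta|^2/4$, so optional sampling
gives \eqref{energy}. For the last claim take $\rho=T$ and integrate
$\frac{d}{dt}|X|^2=2X\cdot v$.
\end{proof}

\begin{remark}\label{rembmo}
The lemma does not use condition (2). Hence, if condition (1) holds and
$\sigma\in\bmo$, then $\sigma^*X\in\bmo$ and (2) follows. Our counterexample
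therefore also excludes equilibria with volatility in $\bmo$, the class used
in \cite{HMP}.
\end{remark}

Let $E\in\F_{t_0}$. By a \emph{solution on $[t_0,t_1]\times E$} we mean
continuous adapted processes $(X,v,S)$, with $\sigma\in H^2$, which satisfy
\eqref{sys} on $[t_0,t_1]$ after multiplication by $1_E$. No boundary
condition is included. We call it a \emph{bounded solution} if, on this set,
$X,v,S$ are bounded and $\sigma\in\bmo$. In that case a change of measure
gives $|S_t|\leq\|S_{t_1}1_E\|_\infty$ on $E$.

\begin{lemma}\label{bounded}
Consider a solution on $[t_0,t_1]\times E$ for which $|X|$, $|S|$,
$|v_{t_1}|$, $\|\beta\|_\bmo$ and $t_1-t_0$ are at most $c$. Then it is a
bounded solution, and $\|v\|_\infty+\|\sigma\|_\bmo\leq C(c)$.
\end{lemma}

\begin{proof}
Let $e_t=\E_t\int_t^{t_1}|\sigma|^2ds$, which is finite a.s. We have
\[
v_t-2S_t=\E_t\Big[v_{t_1}-2S_{t_1}-\int_t^{t_1}\sigma\beta\,ds\Big],
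\]
so $\E_t|v_s|\leq C(1+\sqrt{e_t})$ for $s\geq t$. The drift of $X\cdot S$ is
$v\cdot S+\frac12|\sigma^*X|^2$, whence
$\E_t\int_t^{t_1}|\sigma^*X|^2ds\leq C(1+\sqrt{e_t})$. The drift of $|S|^2$
is at least $\frac12|\sigma|^2-\frac12c^2|\sigma^*X|^2$. Thus
$e_t\leq C(1+\sqrt{e_t})$, and both bounds follow.
\end{proof}

\section{Elementary markets and their decoupling fields}

In this section and the next one $d=4$, and $\BR$ is the closed ball of
radius $R$ centered at the origin.

\begin{definition}
A \emph{block} of length $L$ is a pair $\M=(\xi,\beta)$, where $\xi$ is
bounded and $\F_L$-measurable and $\beta\in\bmo$ vanishes after time $L$. To
start it at $t_0$ means to evaluate it on $W_{t_0+\cdot}-W_{t_0}$. A function
$u=(w,s)\in C^\infty(\BR;\R^4\times\R^4)$ is a \emph{field} of $\M$ if the
following holds. Whenever $\M$ is started at $t_0$, $T\geq t_0+L$ and
$E\in\F_{t_0}$, every bounded solution on $[t_0,T]\times E$ with $|X|\leq R$
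and $(v_T,S_T)=(0,\xi)$ satisfies $(v_{t_0},S_{t_0})=u(X_{t_0})$ on $E$.
\end{definition}

Adding a constant to $\xi$ adds it to $s$. If $O$ is orthogonal, then
$(O\xi,\beta)$ has the field $Ou(O^*x)$, where $O$ acts on both components.

\subsection{Waiting periods and lotteries}

\begin{lemma}\label{wait}
Consider a bounded solution on $[t_0,t_1]\times E$ with $\beta=0$ and
$(v_{t_1},S_{t_1})=u(X_{t_1})$, where $u=(w,s)\in C^1(\R^4)$. Assume that
$I-\tau w$ is a $C^1$ diffeomorphism of $\R^4$ for $0\leq\tau\leq t_1-t_0$.
Then $v$ and $S$ are constant in time, and
$(v_t,S_t)=u\circ(I-(t_1-t)w)^{-1}(X_t)$.
\end{lemma}

\begin{proof}
The function $U(t,\cdot)=u\circ(I-(t_1-t)w)^{-1}$ is $C^1$ and satisfies
$\partial_tU+(D_xU)U^w=0$, where $U^w$ is its first component. Let
$(Y^v,Y^S)=(v,S)-U(t,X)$. This process vanishes at $t_1$, its drift is
\[
-(D_xU)Y^v+\big(\sigma\sigma^*X,\tfrac12\sigma\sigma^*X\big),
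\]
and the martingale part of $Y^S$ is $\int\sigma\,dW$. Put
$n(t)=\sup_{t'\geq t}\|Y^v_{t'}\|_\infty$. Lemma \ref{linear} with
$k=\sigma^*X/2$ bounds the $\bmo$ norm of $\sigma$ on $[t,t_1]$ by
$C\int_t^{t_1}n$. Since $n$ is bounded, the equation for $Y^v$ gives
$n(t)\leq C\int_t^{t_1}n$. By the Gronwall lemma $Y^v$, $\sigma$ and $Y^S$
vanish. Hence $\dot X=U^w(t,X)$ and $U(t,X_t)$ is constant.
\end{proof}

In particular the null block has the field $0$. For $p\in[0,1]$ and
$\psi\in\R$ we define the analytic functions
\[
F(p,\psi)=-\frac1\psi\log(1-p+pe^{-\psi}),\qquad
K(\psi)=F(\tfrac34,\psi)-F(\tfrac12,\psi),
\]
with $F(p,0)=p$. Note that $F_{pp}=\psi F_p^2$ and $K(0)=1/4$.

Let $\M_0,\M_1$ be blocks. The \emph{lottery} with probability
$p\in(0,\frac12]$, coefficient $a\in\R$ and duration $\delta>0$ is the
following block. Let $A=\{W^1_\delta\leq c\}$ have probability $p$, and write
$\pi_t=\PP(A|\F_t)$, $d\pi=\varpi\cdot dW$. On $[0,\delta]$ set
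\[
\beta_t=-\frac{a\,1_{[1/2,3/4]}(\pi_t)}{2(1-\pi_t)}\,\varpi_t .
\]
At time $\delta$ start $\M_1$ on $A$ (success) and $\M_0$ otherwise. Clearly
\begin{equation}\label{lotcost}
\E_t\int_t^\delta|\beta|^2ds\leq4a^2\pi_t(1-\pi_t).
\end{equation}

\begin{lemma}\label{lottery}
Let $\M_i$ have the field $(w_i,s_i)$, and put $D=s_1(x)-s_0(x)$,
$\psi=x\cdot D$. For small $\delta$ the lottery has a field. As $\delta\to0$
this field converges in $C^\infty(\BR)$ to
\begin{equation}\label{lot}
\begin{split}
w&=(1-p)w_0+pw_1-2\big(p-F(p,\psi)\big)D+apK(\psi)D,\\
s&=s_0+F(p,\psi)D .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Extend the two fields to functions in $C_c^\infty(\R^4)$, and let $(w_A,s_A)$
be the one selected by the lottery. Rescale $[0,\delta]$ to $[0,1]$. The only
change in \eqref{sys} is that $X_t=x+\delta\int_0^tv$.

For $\delta=0$ a solution is given by $S_t=s_0+F(\pi_t,\psi)D$ and
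$\sigma=F_p(\pi,\psi)D\varpi^*$, because $F_{pp}=\psi F_p^2$. We have
$\E\int_0^1\sigma\sigma^*x\,dt=2(\E S_1-S_0)=2(p-F(p,\psi))D$. By the Tanaka
formula the expected local time of $\pi$ at $y\in[p,1]$ is $2p(1-y)$. So the
occupation formula gives $-\E\int_0^1\sigma\beta\,dt=apK(\psi)D$. Thus
$(v_0,S_0)$ is given by \eqref{lot}.

For general $\delta$, let $v$ be bounded, continuous and adapted, and let
$\sigma\in\bmo$. Define $\Psi(x,\delta;v,\sigma)=(\tilde v,\tilde\sigma)$ by
\[
\tilde v_t=\E_t\Big[w_A(X_1)-\int_t^1\sigma(\sigma^*X+\beta)\,ds\Big],\qquad
s_A(X_1)-\frac12\int_0^1\sigma\sigma^*X\,dt=S_0+\int_0^1\tilde\sigma\,dW,
\]
with $S_0$ constant. Fixed points of $\Psi$ are bounded solutions. The map
$\Psi$ is smooth for the supremum and $\bmo$ norms, being built from bounded
multilinear maps and from composition with $C_c^\infty$ functions on
$L^\infty$.

At $\delta=0$ the map does not depend on $v$. So, at the explicit solution,
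$I-D_{(v,\sigma)}\Psi$ is invertible provided that for every $h\in\bmo$ the
equation
\[
dY=\tfrac12\big[(Z+h)\sigma^*x+\sigma(Z+h)^*x\big]dt+Z\,dW,\qquad Y_1=0,
\]
has a unique solution. This is Lemma \ref{linear}. By the implicit function
theorem and compactness we obtain solutions $(X',v',S',\sigma')$ which depend
smoothly on $(x,\delta)$ near $\BR\times\{0\}$. Their initial values
$u^\delta(x)=(v'_0,S'_0)$ converge to \eqref{lot} in $C^\infty(\BR)$.

It remains to show that $u^\delta$ is a field. Take any bounded solution with
$|X|\leq R$. At the end of the lottery it satisfies $(v,S)=(w_A,s_A)(X)$, so
by Lemma \ref{bounded} its norms are bounded independently of $\delta$.
Restrict it to the event where its initial position is within $\varepsilon$
of a given $x\in\BR$, and denote by $\Delta$ the difference with the primed
solution. The drift of $\Delta S$ is
$\frac12\Delta\sigma\,\sigma^*x+\frac12\sigma'\Delta\sigma^*x+e$, where
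\[
2e=\sigma\sigma^*\Delta X+(\sigma\sigma^*-\sigma'\sigma'^*)(X'-x),\qquad
\|e\|_*\leq C(\|\Delta X\|_\infty+\delta\|\Delta\sigma\|_\bmo).
\]
For small $\delta$, Lemma \ref{linear} and the equation for $v$ give
\[
\|\Delta S\|_\infty+\|\Delta\sigma\|_\bmo+\|\Delta v\|_\infty
\leq C\|\Delta X\|_\infty\leq C(\varepsilon+\delta\|\Delta v\|_\infty).
\]
Hence the left side is at most $C\varepsilon$. We conclude by covering $\BR$
with finitely many balls of radius $\varepsilon$ and letting
$\varepsilon\to0$.
\end{proof}

Formula \eqref{lot} is continuous in the two fields. Therefore any finite
composition of such formulas is approximated in $C^\infty(\BR)$ by lotteries
of arbitrarily small total duration.

\subsection{Fields with a cusp}
A \emph{fair shock} of size $D\in\R^4$ is a lottery with $p=\frac12$ between
two copies of one block, with dividends shifted by $\mp D/2$. By \eqref{lot},
in the limit it adds $\big(h_a(x\cdot D)D,\,g(x\cdot D)D\big)$ to the field,
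where
\[
g(z)=-\frac1z\log\cosh\frac z2=-\frac z8+O(z^3),\qquad h_a=2g+\frac a2K .
\]

\begin{definition}
A block \emph{has cost $c_0$} if it is built from the null block by finitely
many fair shocks $D_i$ and periods with $\beta=0$, and if its length,
$\|\beta\|^2_\bmo$ and $\sum|D_i|^2$ are at most $c_0$. A smooth function on
$\R^4$ is \emph{attainable at cost $c_0$} if, for every $R$, it is a limit in
$C^\infty(\BR)$ of fields of such blocks.
\end{definition}

The dividend of such a block is a sum $\sum\pm D_i/2$ with independent signs,
drawn in disjoint time intervals. It is sub-Gaussian with constants depending
only on $c_0$, and its conditional variances are at most $c_0$.

\begin{lemma}\label{cusp}
There are a constant $c_0$, a unit vector $\omega$, a vector $m\notin\R\omega$
with $m\cdot\omega\neq0$, an increasing analytic bijection $\Phi$ of $\R$ with
a zero of odd order $q\geq3$ at $0$, and a smooth function
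$U=(U^w,U^s)(x,c,y)$ such that:
\begin{enumerate}
\item $\partial_yU^s(x,c,0)=m$;
\item there are functions $U_\varepsilon\to U$ in $C^\infty_{loc}$ and
diffeomorphisms $\Phi_\varepsilon$ of $\R$, with
$\Phi_\varepsilon^{-1}\to\Phi^{-1}$ locally uniformly, for which
$U_\varepsilon(x,c,\Phi_\varepsilon^{-1}(\omega\cdot x-c))$ is attainable at
cost $c_0$ whenever $|c|\leq1$ and $0<\varepsilon<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\frac14\sum_{i=1}^4d_id_i^*$ be positive definite and
$\bar w=\frac18\sum a_id_i$. For each $i$ apply $n$ fair shocks of size
$d_i/\sqrt n$ and coefficient $a_i/\sqrt n$. As $n\to\infty$ they add
$(\bar w-\Gamma x,-\frac12\Gamma x)$ to the field, and by \eqref{lotcost}
their cost stays bounded. With one more shock, of size $\theta$ with
$|\theta|=1$, we see that
\begin{equation}\label{pre}
w(x)=h_a(\theta\cdot x)\theta-\Gamma x+\bar w,\qquad
s(x)=g(\theta\cdot x)\theta-\tfrac12\Gamma x
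\end{equation}
is attainable, at a cost which is locally bounded in $(a,\bar w)$.

We have $g'<0$ and $K>0$, and $g'$, $K$, $K'$ vanish at infinity. Fix $a$ so
large that $h=h_a$ has a positive derivative somewhere. Then $h'$ attains a
positive maximum at some $z_0$. Choose a positive definite matrix $\Gamma_0$
of which $\theta$ is not an eigenvector, and set
\[
B=(I+\Gamma_0)^{-1},\qquad \omega=\frac{B\theta}{|B\theta|},\qquad
t_*=\frac1{h'(z_0)\,\theta\cdot B\theta},\qquad\Gamma=\frac{\Gamma_0}{t_*} .
\]
The equation $x=Y-t_*w(Y)$ means that
\begin{equation}\label{char}
Y=B\big(x+t_*\bar w+t_*h(z)\theta\big),\qquad z=\theta\cdot Y .
\end{equation}
Write $z=z_0+y$. For a suitable $\bar w=\bar w(c)\in\R\omega$, affine in $c$,
the second relation becomes $\Phi(y)=\omega\cdot x-c$, where
\[
\Phi(y)=\frac1{|B\theta|}\Big(y-\frac{h(z_0+y)-h(z_0)}{h'(z_0)}\Big).
\]
Since $h$ is bounded and analytic and $z_0$ maximizes $h'$, the function
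$\Phi$ has the required properties. With $Y$ given by the first relation in
\eqref{char}, define
\[
U(x,c,y)=\big(h(z)\theta-\Gamma Y+\bar w,\ g(z)\theta-\tfrac12\Gamma Y\big).
\]
Then (1) holds with
\[
m=g'(z_0)\theta-\tfrac12h'(z_0)\Gamma_0B\theta
=\big(g'(z_0)-\tfrac12h'(z_0)\big)\theta+\tfrac12h'(z_0)B\theta .
\]
The first expression shows that $m\cdot\omega<0$, and the second that
$m\notin\R\omega$.

Now replace $a$ by $(1-\varepsilon)a$, keeping $t_*$, $\Gamma$, $z_0$ and
$\bar w(c)$. The same computation defines $U_\varepsilon$ and
$\Phi_\varepsilon$, and they converge as stated. Since
$h'_{(1-\varepsilon)a}=(1-\varepsilon)h'+2\varepsilon g'
\leq(1-\varepsilon)h'(z_0)$, the symmetric matrix $I-t_*Dw$ is now at least
$\varepsilon I$. By convexity so is $I-\tau Dw$ for $0\leq\tau\leq t_*$. Thus
the maps $I-\tau w$ are strongly monotone, and they remain diffeomorphisms
after a small $C^1$ perturbation of $w$.

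Take blocks whose fields approximate \eqref{pre} on $\BR$, extend the errors
to small functions with compact support, and put a waiting period of length
$t_*$ in front. Lemma \ref{wait} gives (2).
\end{proof}

\section{Local synthesis of the trading rate}

Let $Q_r=[-r,r]^4$. We denote by $|f|_r$ the norm of $f(r\,\cdot)$ in
$C^7(Q_1)$, and we set
\[
\|f\|_r=\inf\Big\{\sum_j|f_j|(1+|\zeta_j|)^2:\
f(x)=\sum_jf_j\cos(\zeta_j\cdot x/r+\vartheta_j)\ \text{ on }Q_r\Big\},
\]
where $f_j,\zeta_j\in\R^4$ and $\vartheta_j\in\R$. Then
$\sup_{Q_r}|f|\leq\|f\|_r\leq\|f\|_{2r}$ and $|f|_r\leq|f|_{2r}$.

A function in $C^7(Q_1)$ has a $2\pi$-periodic extension of comparable norm
which changes sign under translation by $\pi$ in the first variable. Its
Fourier coefficients are $O(|\zeta|^{-7})$ and it has no constant term. It
follows that
\begin{equation}\label{mult}
\|f\cos(\zeta\cdot x/r+\vartheta)\|_r\leq C(1+|\zeta|)^2|f|_r .
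\end{equation}
It also follows, by expanding again the terms with $|\zeta_j|<1$, that we may
require $|\zeta_j|\geq1$ in the definition of $\|f\|_r$ at the price of an
absolute constant.

\begin{proposition}\label{step}
There are $r_0\in(0,1]$ and $C_1\geq1$, independent of $R$, with the
following property. Let $r\leq r_0$, $Q_r\subset\BR$, $0<p\leq1/C_1$, $M>0$
and $\|f\|_r\leq M$. Let $\M$ have a field $(w,s)$ with $|s|_r\leq1$. Then we
can put finitely many lotteries in front of $\M$ so that:
\begin{enumerate}
\item each success leads to a block of cost $c_0$, and $\M$ is started if
there is no success;
\item their total duration is at most $p$, their probabilities sum to at most
$2p$, and their coefficients satisfy $|a|\leq C_1M/(r^2p)$;
\item the new block has a field $(w',s')$ with
\[
|s'-s|_r\leq C_1p,\qquad
\|w'-w-f\|_r\leq \tfrac14M+C_1p\,(1+M+\|w\|_r).
\]
\end{enumerate}
\end{proposition}

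\begin{proof}
\emph{Step 1: averages of cusps.} For $O$ orthogonal let
\[
u^{O,c}(x)=(w^{O,c},s^{O,c})(x)=OU\big(O^*x,c,\Phi^{-1}(O\omega\cdot x-c)\big).
\]
Fix a smooth probability density $\chi$ with $\chi(0)>0$ and small support in
$(-1,1)$. For smooth $\Theta$, the substitution $c=O\omega\cdot x-\Phi(y)$
gives
\begin{equation}\label{subst}
\int\Theta\big(x,c,u^{O,c}(x)\big)\chi(c)\,dc
=\int\Theta\big(x,c,OU(O^*x,c,y)\big)\chi(c)\,\Phi'(y)\,dy .
\end{equation}
So this average is smooth in $x$ and in any further parameter of $\Theta$,
with local bounds uniform in $O$. The analogous averages of the regularized
fields of Lemma \ref{cusp} converge to it in $C^\infty_{loc}$. Indeed, if we
integrate in the variable $O\omega\cdot x-c$, no derivative falls on
$\Phi_\varepsilon^{-1}$.

\emph{Step 2: plane waves.} Let $H(x,D)=K(x\cdot D)D$, $\bar s\in\R^4$ and
$\Lambda\geq1$. By \eqref{subst} and an integration by parts,
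\[
i\Lambda\int H\big(x,s^{O,c}(x)-\bar s\big)e^{i\Lambda c}\chi(c)\,dc
=e^{i\Lambda O\omega\cdot x}\int b'(y)e^{-i\Lambda\Phi(y)}dy,
\]
where $b(y)=\chi(c)H(x,OU^s(O^*x,c,y)-\bar s)$ and
$c=O\omega\cdot x-\Phi(y)$. For small $x$ the support of $b$ lies in a small
neighbourhood of $0$. The stationary phase formula
\cite[Chapter VIII, \S1.3]{St} states that
\[
\int b'(y)e^{-i\Lambda\Phi(y)}dy=\Lambda^{-1/q}\big(c_1b'(0)+O(\Lambda^{-1/q})\big).
\]
Here $c_1>0$ because $q$ is odd, and the remainder is controlled by finitely
many derivatives of $b$. We apply the formula also to the derivatives in
$(x,\bar s)$, uniformly in $O$ and for bounded $\bar s$.

Since $\Phi'(0)=0$ and $H(0,D)=D/4$, at $x=0$ we have $c_1b'(0)=c_2Om$ for
every $\bar s$, with $c_2=c_1\chi(0)/4$. Now let $\bar s$ be a function with
$|\bar s|_r\leq2$, and let $r\Lambda\geq1$. Then the last bracket differs from
$c_2Om$ by at most $Cr^{1/q}$ in the norm $|\cdot|_r$. Put
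$a_{\Lambda,\vartheta}(c)=-c_2^{-1}\Lambda^{1+1/q}\sin(\Lambda c+\vartheta)$.
Multiplying by $e^{i\vartheta}$, taking real parts and using \eqref{mult}, we
obtain
\begin{equation}\label{wave}
\Big\|\int H(x,s^{O,c}-\bar s)\,a_{\Lambda,\vartheta}\chi\,dc
-Om\cos(\Lambda O\omega\cdot x+\vartheta)\Big\|_r\leq Cr^{1/q}(r\Lambda)^2 .
\end{equation}

\emph{Step 3: superposition.} The components of $m$ along $\omega$ and
orthogonal to $\omega$ are both nonzero. So the orthogonal maps which fix
$\omega$ send $m$ to a spanning set of $\R^4$. Consequently, up to an error of
norm at most $M/16$, the function $f$ is a finite sum
\[
\sum_j\alpha_jO_jm\cos(\Lambda_jO_j\omega\cdot x+\vartheta_j),
\]
with $\alpha_j>0$, $r\Lambda_j\geq1$ and
$\Sigma:=\sum_j\alpha_j(r\Lambda_j)^2\leq CM$. If the sum is empty no lottery
is needed. Otherwise define a probability $\mu$ and a function $a$ on the
pairs $(j,c)$ by
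\[
\mu(j,dc)=\frac{\alpha_j(r\Lambda_j)^2}{\Sigma}\chi(c)\,dc,\qquad
a(j,c)=\frac{\Sigma}{p(r\Lambda_j)^2}\,a_{\Lambda_j,\vartheta_j}(c).
\]
Then $|a|\leq CM/(r^2p)$. If $r_0$ is small, \eqref{wave} gives
\begin{equation}\label{super}
\Big\|p\int aH(x,s^{O_j,c}-\bar s)\,d\mu-f\Big\|_r\leq M/8
\qquad\text{whenever }|\bar s|_r\leq2 .
\end{equation}

\emph{Step 4: many small lotteries.} Let
$F_0(\psi)=F_p(0,\psi)=(1-e^{-\psi})/\psi>0$. For each $x\in\BR$ consider the
ordinary differential equation
\begin{equation}\label{ode}
\begin{split}
\partial_\tau s_\tau&=\int F_0(x\cdot D)D\,d\mu,\qquad D=s^{O_j,c}(x)-s_\tau,\\
\partial_\tau w_\tau&=-w_\tau+\int\big[w^{O_j,c}(x)-2(1-F_0(x\cdot D))D\big]d\mu
+\int aH(x,D)\,d\mu,
\end{split}
\end{equation}
with initial value $(w,s)(x)$. The first vector field points inwards on large
spheres and the second equation is linear in $w_\tau$. So the solution is
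global, and by Step 1 it is smooth in $x$.

As long as $|s_\tau|_r\leq2$, the first two integrals in \eqref{ode} are
bounded in $|\cdot|_r$ by an absolute constant. Hence, for $C_1$ large,
$|s_\tau-s|_r\leq C_1p/2$ on $[0,p]$. Variation of constants, \eqref{mult} and
\eqref{super} then give
\[
\|w_p-w-f\|_r\leq\tfrac18M+C_1p\,(1+M+\|w\|_r).
\]

It remains to approximate $(w_p,s_p)$ in $C^\infty(\BR)$ by fields of blocks.
We first replace $u^{O_j,c}$ by its regularization. Then we replace $\mu$ by
a Riemann sum with weights $\mu_i$, where $\sum\mu_i\leq2$. By Step 1 this
changes the vector field in \eqref{ode} arbitrarily little in
$C^\infty_{loc}$.

The new vector field is $\sum\mu_i\mathcal X_i$, where $\mathcal X_i$ is the
derivative of the map \eqref{lot} with respect to the probability, at
probability $0$. In this map $(w_1,s_1)$ is the $i$-th regularized field and
$a$ is the $i$-th coefficient. Compose these maps with probabilities
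$p\mu_i/n$, and repeat $n$ times. This is a consistent one step scheme for a
smooth differential equation, so it converges as $n\to\infty$ together with
all derivatives in the parameter $x$. We fix $n$ large and conclude by
Lemmas \ref{lottery} and \ref{cusp}.
\end{proof}

The proposition says nothing outside $Q_r$. The next lemma will keep the
positions away from that region.

\begin{lemma}\label{wall}
Let $\M$ have a field $u=(w,s)$, let $Q_{2r}\subset\BR$ and $\varepsilon>0$.
We can put in front of $\M$ eight arbitrarily short lotteries with $a=0$,
which only shift the dividend, so that the new field $u'=(w',s')$ satisfies
\[
|u'-u|_r\leq\varepsilon,\qquad x\cdot w'\leq x\cdot w+\varepsilon\ \text{ on }\BR,
\qquad x\cdot w'\leq0\ \text{ on }\BR\setminus Q_{2r}.
\]
\end{lemma}

\begin{proof}
For each $e\in\{\pm e_1,\dots,\pm e_4\}$ shift the dividend by $-ne$ with
probability $p=e^{-3nr/2}$. By \eqref{lot} the eight contributions to the
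field add up. With $z=e\cdot x$, the contribution to $x\cdot w$ is
\[
2pnz-2\log(1-p+pe^{nz}).
\]
This is nonpositive by the Jensen inequality. If $z\geq2r$ and $p\leq1/8$ it
is at most $-nr/2$.

On the other hand, for large $n$ the function
\[
nF(p,-nz)=n\int_0^1\frac{pe^{\tau nz}}{1-p+pe^{\tau nz}}\,d\tau
\]
is holomorphic and bounded by $2ne^{-nr/4}$ on the disc $|z|\leq5r/4$. So the
contributions tend to $0$ in $C^7(Q_r)$. Since $x\cdot w$ is bounded on
$\BR$, it suffices to take $n$ large and apply Lemma \ref{lottery}.
\end{proof}

\section{Nonexistence of equilibria}

We can now prove the main result.

\begin{theorem}\label{main}
Let $d\geq4$ and $T,\lambda,\gamma_1,\gamma_2>0$. Then:
\begin{enumerate}
\item if $\gamma_1=\gamma_2$, there is an equilibrium for all data satisfying
Hypothesis \ref{hyp};
\item if $\gamma_1\neq\gamma_2$, there are data satisfying
Hypothesis \ref{hyp} for which there is no equilibrium in the sense of
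Definition \ref{defeq}.
\end{enumerate}
\end{theorem}

\begin{proof}
Point (1) is Proposition \ref{equal}. For (2) we may take $d=4$, because
further assets with zero dividend have zero price and are not traded. We use
the normalization of section 2, so $T$ is at our disposal.

\emph{Step 1: the target.} Let $r=r_0/2$ and write
$x=(P,V)\in\R^2\times\R^2$. Choose an odd $\alpha\in C_c^\infty(\R)$ with
$\alpha(z)=z$ on $[-1,1]$, $\alpha'\leq1$ and $z\alpha(z)\geq0$. Choose
$b\in C_c^\infty(-1,1)$ with $b(0)=1$. For $\eta\in(0,1]$ and $\ell=\eta r$
set
\[
z(x)=\frac{P^1/\eta+V^1}{\ell},\qquad G(x)=\ell\big(\alpha(z),b(z)\big),\qquad
f(x)=\big(-\eta(V-G),\,G\big).
\]
On $Q_{2r}$ we have $|f|\leq C\eta r$. We fix $\eta$ so that
$x\cdot f\leq r^2/16$ there.

For $0\leq\tau<1$ the map $I-\tau f$ is a diffeomorphism. Indeed, if
$(\tilde P,\tilde V)=x-\tau f(x)$, then
\[
\tilde P^1/\eta+(1-\tau)\tilde V^1=\ell\big[z-(2\tau-\tau^2)\alpha(z)\big].
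\]
Since $2\tau-\tau^2<1$, this determines $z$ smoothly, and then $V$ and $P$.

\emph{Step 2: a sequence of blocks.} We fix
\begin{gather*}
M=1+\|f\|_{2r},\qquad\epsilon=\frac{\sqrt\eta}{40C_1},\qquad
M_k=2^{-k}M,\qquad p_k=2^{-k}\epsilon,\\
\bar a=\frac{C_1M}{r^2\epsilon},\qquad T=3+c_0,\qquad
R^2=\tfrac12T(5\bar a^2+c_0)+16r^2,
\end{gather*}
and then $k_0\geq1$ such that
\begin{equation}\label{k0}
4rM_{k_0}\leq\frac{r^2}{64},\qquad
(4\bar a^2+c_0)\sum_{k\geq k_0}2p_k\leq\frac{r^2}8 .
\end{equation}
Note that $R$ is chosen before any approximation is made.

Let $\M_0$ be the null block. Given $\M_k$ with field $(w_k,s_k)$, we obtain
$\M_{k+1}$ from Proposition \ref{step}, applied to $f-w_k$, $M_k$ and $p_k$.
We work on $Q_{2r}$ if $k<k_0$, and on $Q_r$ if $k\geq k_0$. In the
corresponding norms we have by induction
\begin{equation}\label{ind}
\|f-w_k\|\leq M_k,\qquad |s_k|\leq3C_1\epsilon .
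\end{equation}
Indeed $\|w_k\|\leq2M$, so that
\[
\|f-w_{k+1}\|\leq(\tfrac14+4C_1\epsilon)M_k\leq\tfrac34M_{k+1},
\]
and the increments of $s_k$ sum to at most $2C_1\epsilon$.

There is room in both estimates for one more small perturbation. When
$\M_{k_0}$ has been obtained, and before going on, we modify it by
Lemma \ref{wall}, with added duration at most $1/2$. We take
$\varepsilon\leq r^2/64$ so small that \eqref{ind} is preserved on $Q_r$.
By \eqref{k0} the modified block satisfies
\begin{equation}\label{inward}
x\cdot w_{k_0}(x)\leq 3r^2/32\qquad\text{on }\BR .
\end{equation}
As $k\to\infty$, $w_k\to f$ uniformly on $Q_r$, and $s_k$ converges in
$C^7(Q_r)$ to a function $s_\infty$ bounded by $3C_1\epsilon$.

\emph{Step 3: the data.} For $k\geq k_0$ let $\delta_k$ be the duration of the
lotteries added in passing from $\M_k$ to $\M_{k+1}$. Put
$\tau_k=2+\sum_{j\geq k}\delta_j$, and schedule these lotteries on
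$[\tau_{k+1},\tau_k]$. By the Borel--Cantelli lemma only finitely many of
their success events occur. We run the lotteries until the earliest success,
and then start the corresponding block of cost $c_0$. If there is no success
we start $\M_{k_0}$ at $\tau_{k_0}$. On $[0,2]$ we set $\beta=0$.

This defines a process $\beta$ and a dividend $\xi$ on $[0,T]$. On the event
$E_k\in\F_{\tau_k}$ of no success up to $\tau_k$, they coincide after $\tau_k$
with $\M_k$. Moreover $\PP(E_k)\uparrow1$. Let $O$ rotate both planes of
$\R^2\times\R^2$ by the angle $W^1_1$. Our dividend is $\Div=O\xi$.

The probabilities of all the lotteries given by Proposition \ref{step} sum to
at most $4\epsilon\leq1$, their coefficients are bounded by $\bar a$, and at
most one block of cost $c_0$ is started. Hence \eqref{lotcost} gives
$\|\beta\|_\bmo^2\leq5\bar a^2+c_0$.

The variable $\xi$ is the sum of the bounded shifts of Lemma \ref{wall} and of
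the dividend of at most one block of cost $c_0$. So $\Div$ is sub-Gaussian.
Until such a block is started $\E_t|\Div|^2$ is bounded, and afterwards the
conditional variance of $\Div$ is at most $c_0$. Thus Hypothesis \ref{hyp}
holds.

\emph{Step 4: the equilibrium at time $2$.} Suppose that there is an
equilibrium. By Lemma \ref{duality}, $|X|\leq R$. On $[1,T]$ the triple
$(\hat X,\hat v,\hat S)=O^*(X,v,S)$ solves \eqref{sys} with dividend $\xi$.
On $E_k$ this dividend is bounded. By condition (2) of Definition \ref{defeq},
$S$ is then bounded on $[\tau_k,T]\times E_k$. Lemma \ref{bounded} shows that
we have a bounded solution there, so
\begin{equation}\label{fieldk}
(\hat v_{\tau_k},\hat S_{\tau_k})=(w_k,s_k)(\hat X_{\tau_k})\qquad\text{on }E_k .
\end{equation}

Apply \eqref{energy} with $\rho=\tau_{k_0}$ on $E_{k_0}$ and $\rho=T$
otherwise. For $t\leq2$ we have $\E_t\int_t^\rho|\beta|^2ds\leq r^2/8$, by
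\eqref{lotcost} and \eqref{k0}. Together with \eqref{inward} this gives
$X_t\cdot v_t\leq r^2/8$. Therefore $|X_t|^2\leq r^2/2$ on $[0,2]$. We may now
let $k\to\infty$ in \eqref{fieldk}, and by continuity of the paths
\[
(\hat v_2,\hat S_2)=(f,s_\infty)(\hat X_2).
\]
By condition (2) again, $|S|\leq3C_1\epsilon$ on $[0,2]$, and the solution is
bounded there by Lemma \ref{bounded}. The It\^o formula for $|S|^2$ gives
\begin{equation}\label{small}
\varsigma:=\|\sigma1_{[0,2]}\|^2_\bmo\leq18C_1^2\epsilon^2<\eta/64 .
\end{equation}

\emph{Step 5: the equilibrium at time $1$.} Extend $s_\infty$ to a $C^1$
function on $\R^4$. By Step 1, Lemma \ref{wait} applies on $[t,2]$ for every
$t>1$. So $v$ is constant on $[1,2]$ and $\hat X_1=\hat X_2-f(\hat X_2)$.
Write $X=(P,V)$, $v=(v^P,v^V)$ and $z=z(\hat X_2)$. We obtain
\begin{equation}\label{time1}
v_1^P=-\eta V_1,\qquad\hat v_1^V=\ell\big(\alpha(z),b(z)\big),\qquad
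\hat P^1_1=\eta\ell\big(z-\alpha(z)\big).
\end{equation}

We claim that a.s. $\hat P_1^1=0$ implies $P_1=0$. We have
$\hat P_1^1=(\cos W_1^1,\sin W_1^1)\cdot P_1$, and $|P_1-P_{1-h}|\leq Ch$
because $v$ is bounded. On the event $\{\hat P_1^1=0,\ |P_1|>\varepsilon\}$,
for small $h$, the variable $W_1^1$ is thus within $C_\varepsilon h$ of an
$\F_{1-h}$-measurable translate of $\pi\mathbb Z$. This has probability
$O(\sqrt h)$, and the claim follows.

If $b(z)\neq0$, then $\alpha(z)=z$, so $\hat P_1^1=0$ and $P_1=0$. Since
$\alpha(z)(z-\alpha(z))\geq0$ for all $z$, we conclude from \eqref{time1} that
\begin{equation}\label{sign}
P_1\cdot v_1^V\geq0\qquad\text{a.s.}
\end{equation}

\emph{Step 6: there is no trading before time $1$.} On $[0,1]$ we have
$dv=\Xi\,dt+dN$ with $\Xi=\sigma\sigma^*X$. Let $\bar X=\sup_{t\leq1}|X_t|$
and $A_t=\int_0^t|\Xi|\,ds$. Integrating by parts against the running maximum
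of $|X|$ gives
\[
\E_t\int_t^1|\sigma|^2|X|^j\,ds\leq\varsigma\,\E_t\bar X^j,\qquad j=1,2 .
\]
Hence $\E A_1^2=2\E\int_0^1(A_1-A_t)\,dA_t\leq2\varsigma\E[\bar XA_1]$, that
is $\|A_1\|_{L^2}\leq2\varsigma\|\bar X\|_{L^2}$.

The process $P\cdot v^V-V\cdot v^P$ starts from $0$ and has drift
$P\cdot\Xi^V-V\cdot\Xi^P\leq|\sigma|^2|X|^2$. By \eqref{time1} and
\eqref{sign},
\begin{equation}\label{sympl}
\eta\,\E|V_1|^2\leq\varsigma\,\E\bar X^2 .
\end{equation}

For the opposite bound we note that
\[
(1-t)^2\frac d{dt}\frac{X_t}{1-t}=X_t+(1-t)v_t
=\E_t\Big[X_1-\int_t^1(1-s)\Xi_s\,ds\Big].
\]
Therefore $\bar X\leq\sup_{t\leq1}\E_t[|X_1|+A_1]$. Moreover
$|v_t^P|\leq\E_t[|V_1|+A_1]$ by \eqref{time1}, so that
$\|X_1\|_{L^2}\leq2\|V_1\|_{L^2}+\|A_1\|_{L^2}$. The Doob inequality yields
\[
\|\bar X\|_{L^2}\leq4\|V_1\|_{L^2}+8\varsigma\|\bar X\|_{L^2},
\qquad\text{hence}\qquad\|\bar X\|_{L^2}\leq8\|V_1\|_{L^2}.
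\]
In view of \eqref{small} and \eqref{sympl} this forces $\bar X=0$.

By continuity $v_1=0$. Now \eqref{time1} gives $\alpha(z)=b(z)=0$ and
$z=\alpha(z)$. Thus $b(0)=0$, a contradiction.
\end{proof}

\begin{remark}
Without trading costs the same data have an equilibrium. Take
$\kappa=(\gamma_1^{-1}+\gamma_2^{-1})^{-1}(\beta^1+\beta^2)$ and solve
\eqref{price} as in Proposition \ref{equal}. The positions
$(\sigma^*)^\dagger(\kappa/\gamma_n-\beta^n)$, where $\dagger$ denotes the
pseudoinverse, are pointwise optimal and sum to zero.
\end{remark}

\begin{remark}
For a fixed normalized example, the norms of $\beta^1$ and $\beta^2$ are of
order $|\gamma_1-\gamma_2|^{-1}$. So Theorem \ref{main} is consistent with
existence for fixed data and close risk aversions, and it shows that the
required closeness must depend on the data. The aggregate endowment
$\beta^1+\beta^2$ of the example is not zero, which is allowed in \cite{HMP}
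but not in \cite{MSY}. We make no claim for nonzero supply, or for prices
which violate condition (2) of Definition \ref{defeq}.
\end{remark}

\end{document}
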